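\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\forb}{\mathrm{Forb}}
\newcommand{\ed}{\mathit{ed}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}

\title{The edit distance function of cycles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The edit distance function of a hereditary property records how far a large
graph of density $p$ can be from having the property. Martin computed this
function for $\mathrm{Forb}(C_h)$, the graphs with no induced $h$-cycle, when
$h\leq 9$, and when $h=10$ and $p\geq 1/7$.

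This paper gives a short proof of Martin's theorem. The analysis of small
configurations is replaced by one count of the edges that meet the neighborhood
of a heaviest vertex. The count does not depend on the length of the cycle, so
it determines the function for every $h$ and every $p$.
\end{abstract}
\maketitle

\section{Introduction}

Edit distance problems for hereditary properties go back to Axenovich, K\'ezdy
and Martin~\cite{AKM} and to Alon and Stav~\cite{AS}. Balogh and
Martin~\cite{BM} introduced the edit distance function, and induced cycles have
been a standard test for methods of computing it.

\subsection{The edit distance function}

A class of graphs $\hh$ is a \textit{hereditary property} if it is closed under
isomorphism and vertex deletion. It is \textit{nontrivial} if it has
arbitrarily large members. Write $\F(\hh)$ for the graphs outside $\hh$ that
are minimal under vertex deletion, and $\forb(H)$ for the class of graphs with
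no induced copy of $H$.

Let $\dist(G,\hh)$ be the least number of edge additions and deletions that
turn $G$ into a member of $\hh$. For $p\in[0,1]$, the \textit{edit distance
function} is
$$ \ed_{\hh}(p)=\lim_{n\to\infty}\binom{n}{2}^{-1}
   \max\left\{\dist(G,\hh) : |V(G)|=n,\
   |E(G)|=\left\lfloor p\tbinom{n}{2}\right\rfloor\right\}. $$
The limit exists whenever $\hh$ is hereditary and nontrivial~\cite{BM}.

\subsection{Main results}

Martin's paper~\cite{Mar} has two main results. The first concerns properties
that exclude a clique. Its original proof is already short, and we include a
weighted version of that proof because it settles the case of $C_3$.

\begin{thm}[Martin~\cite{Mar}]\label{thm:complete}
Suppose that $\hh$ is a nontrivial hereditary property and that some member of
$\F(\hh)$ is complete. Let $\chi$ be the least chromatic number of a member of
$\F(\hh)$, and let $m$ be the least number of parts in a complete multipartite
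member. Then
$$ \min\left\{\frac{p}{\chi-1},\frac{1-p}{\chi-1}+\frac{2p-1}{m-1}\right\}
   \leq\ed_{\hh}(p)\leq
   \min\left\{\frac{p}{\chi-1},1-p+\frac{2p-1}{m-1}\right\}. $$
In particular, $\ed_{\forb(K_h)}(p)=p/(h-1)$ for $h\geq 2$.
\end{thm}

The second result, which takes most of the work in~\cite{Mar}, concerns cycles.
We prove it in the following general form.

\begin{thm}\label{thm:cycles}
Let $h\geq 4$, $a=\lceil h/3\rceil-1$ and $b=\lceil h/2\rceil-1$. For every
$p\in[0,1]$,
$$ \ed_{\forb(C_h)}(p)=\begin{cases}
   \min\left\{\dfrac{p(1-p)}{1-p+ap},\dfrac{1-p}{b}\right\},
      & \text{if $h$ is even;}\\[3ex]
   \min\left\{\dfrac{p}{2},\dfrac{p(1-p)}{1-p+ap},\dfrac{1-p}{b}\right\},
      & \text{if $h$ is odd.}
   \end{cases} $$
\end{thm}

For $h=5$ and $h=9$ we have $b=2a$. The middle term is then the harmonic mean
of the other two and can be omitted. So Theorems~\ref{thm:complete}
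and~\ref{thm:cycles} give all the formulas of~\cite[Theorem~2]{Mar}, where the
last one was restricted to $p\geq 1/7$.

\begin{cor}\label{cor:small}
For every $p\in[0,1]$,
\begin{align*}
\ed_{\forb(C_3)}(p)&=p/2,\\
\ed_{\forb(C_4)}(p)&=p(1-p),\\
\ed_{\forb(C_5)}(p)&=\min\{p/2,\ (1-p)/2\},\\
\ed_{\forb(C_6)}(p)&=\min\{p(1-p),\ (1-p)/2\},\\
\ed_{\forb(C_7)}(p)&=\min\{p/2,\ p(1-p)/(1+p),\ (1-p)/3\},\\
\ed_{\forb(C_8)}(p)&=\min\{p(1-p)/(1+p),\ (1-p)/3\},\\
\ed_{\forb(C_9)}(p)&=\min\{p/2,\ (1-p)/4\},\\
\ed_{\forb(C_{10})}(p)&=\min\{p(1-p)/(1+2p),\ (1-p)/4\}.
\end{align*}
\end{cor}

Much of Theorem~\ref{thm:cycles} is known. The case $h=4$ is due to Marchant
and Thomason~\cite{MT}, and Martin credits Marchant with $h=5$ and $h=7$.
Peck~\cite{Peck} proved the formula for odd $h$, and for even $h$ when
$p\geq 1/\lceil h/3\rceil$. Berikkyzy, Martin and Peck~\cite{BMP} extended that
work to powers of cycles. For even $h$, Kathapurkar and Mycroft~\cite{KM}
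lowered the threshold on $p$ to $O(h^{-2})$, and removed it for $h=10$ and
$h=12$. To our knowledge, the remaining range, with $h\geq 14$ even and $p$
small, is new.

The difficulty in these proofs is a lower bound for a quadratic form attached
to a graph that avoids certain cycle lengths. In~\cite{Mar} this bound comes
from a seven-part lemma on small subgraphs, whose parts are combined
differently for different $h$. In~\cite{BMP} it comes from degree and codegree
estimates and a structural analysis of longest paths, divided into ranges of
$p$; this does not give all of Martin's theorem for $h=6,8,10$. Here it comes
from the single count in Lemma~\ref{lem:key}. We also do without the full
classification of $p$-cores, the existence of an optimal colored regularity
graph, and the general formula for $\ed_{\hh}(1/2)$. The only result quoted
without proof on the way to Theorem~\ref{thm:cycles} is the standard reduction
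to colored regularity graphs, Theorem~\ref{thm:BM}, which the earlier proofs
also use.

Section~\ref{sec:defns} describes that reduction, and
Section~\ref{sec:complete} proves Theorem~\ref{thm:complete}.
Section~\ref{sec:pcores} proves the little we need about $p$-cores.
Section~\ref{sec:count} contains the count, and Section~\ref{sec:cycles}
deduces Theorem~\ref{thm:cycles}. Two remarks follow in
Section~\ref{sec:conc}.

\section{Development of the proofs}\label{sec:defns}

\subsection{Notation}

Graphs are finite and simple. If $\x$ is a real function on a vertex set and
$S$ is a subset, then $\x(S)=\sum_{v\in S}\x(v)$. A \textit{weighting} is a
nonnegative function with total $1$. The all-ones vector is $\one$.

\subsection{Colored regularity graphs}

A \textit{colored regularity graph} (CRG) is a nonempty complete graph $K$ in
which each vertex is white or black and each edge is white, black or gray. A
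graph $H$ \textit{embeds} in $K$, written $H\mapsto K$, if $V(H)$ can be
partitioned into possibly empty sets $V_u$, $u\in V(K)$, such that
\begin{itemize}
\item $V_u$ is independent if $u$ is white, and is a clique if $u$ is black;
\item $H$ has no edges between $V_u$ and $V_v$ if $uv$ is white, and has all of
them if $uv$ is black.
\end{itemize}
Let $\K(\hh)$ consist of the CRGs in which no member of $\F(\hh)$ embeds. This
family is closed under passing to a \textit{sub-CRG}, that is, under deleting
vertices.

We write $N(u)$ for the set of vertices joined to $u$ by a gray edge. A
\textit{gray cycle} is a cycle, not necessarily induced, in the graph of gray
edges. The CRG $K(r,s)$ has $r$ white vertices, $s$ black vertices and only
gray edges.

\subsection{The $g$ function}

Let $\M_K(p)$ be the symmetric matrix indexed by $V(K)$ whose $(u,v)$ entry is
$p$, $1-p$ or $0$ according as $uv$ is white, black or gray. On the diagonal,
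the color of the vertex is used. Put
$$ g_K(p)=\min\left\{\x^T\M_K(p)\x :
   \x\text{ is a weighting of }V(K)\right\}. $$
A weighting that attains the minimum is \textit{optimal}.

\begin{thm}[Balogh--Martin~\cite{BM}]\label{thm:BM}
If $\hh$ is a nontrivial hereditary property and $p\in[0,1]$, then
$\ed_{\hh}(p)=\inf\{g_K(p) : K\in\K(\hh)\}$.
\end{thm}

\section{$\hh\subseteq\forb(K_h)$}\label{sec:complete}

Where Martin uses Tur\'an's theorem and concavity, we use the inequality of
Motzkin and Straus~\cite{MS}. It states that if $q\geq2$ and $\x$ is a
weighting of a graph with no $K_q$, then $\sum\x(u)\x(v)\geq 1/(q-1)$. The sum
is over ordered pairs of equal or nonadjacent vertices.

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Since $\hh$ is nontrivial, Ramsey's theorem shows that no member of $\F(\hh)$
is edgeless. Thus $m\geq\chi\geq 2$. The family $\K(\hh)$ contains
$K(\chi-1,0)$, and also the CRG with $m-1$ white vertices and only black edges.
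Uniform weights on these two CRGs give the upper bound.

Let $K\in\K(\hh)$ have optimal weighting $\x$. A complete graph is forbidden,
so every vertex of $K$ is white. Hence the gray edges contain no $K_\chi$, and
the gray and black edges together contain no $K_m$. Let $W$ be the sum of
$\x(u)\x(v)$ over ordered pairs with $u=v$ or $uv$ white, and let $B$ be the
sum over ordered pairs with $uv$ black. Then $W+B\geq 1/(\chi-1)$ and
$W\geq 1/(m-1)$. The lower bound follows, because $g_K(p)=pW+(1-p)B$ is at
least $p(W+B)$ when $p\leq 1/2$ and equals $(1-p)(W+B)+(2p-1)W$ when
$p\geq 1/2$.

For $\hh=\forb(K_h)$ we have $\chi=m=h$, and the lower bound is $p/(h-1)$.
\end{proof}

\section{The $p$-core CRGs}\label{sec:pcores}

Following~\cite{MT}, call $K$ a \textit{$p$-core} if $g_{K'}(p)>g_K(p)$ for
every proper sub-CRG $K'$. Every CRG has a $p$-core sub-CRG with the same value
of $g$, so only $p$-cores matter in Theorem~\ref{thm:BM}. The next lemma is the
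elementary part of the symmetrization method of Sidorenko~\cite{Sid}, as
developed in~\cite{MT,Mar}.

\begin{lem}\label{lem:core}
Let $p\in(0,1)$, let $K$ be a $p$-core with vertex set $V$ and optimal
weighting $\x$, and put $g=g_K(p)$. Then $\x$ is positive and
$\M_K(p)\x=g\one$. If $p\geq 1/2$, then $K$ has no white edge. If $p\leq 1/2$,
then $K$ has no black edge, and
\begin{equation}\label{eq:weights}
\x(V\setminus N(u))\leq\frac{g}{p}\ \text{ for all $u$},\qquad
\x(u)\leq\frac{g}{1-p}\ \text{ for all black $u$}.
\end{equation}
\end{lem}

\begin{proof}
No optimal weighting has a zero entry, since that vertex could be deleted
without changing $g$. Write $\M=\M_K(p)$. Moving weight $\varepsilon$ from a
vertex $v$ to another vertex $u$ changes $\x^T\M\x$ by
$$ 2\varepsilon\bigl((\M\x)_u-(\M\x)_v\bigr)
   +\varepsilon^2(\M_{uu}+\M_{vv}-2\M_{uv}). $$
Small $\varepsilon$ of either sign is allowed, so the linear term vanishes.
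Thus all entries of $\M\x$ are equal, and their value is $\x^T\M\x=g$. The
coefficient of $\varepsilon^2$ is positive, as otherwise $\varepsilon=\x(v)$
would give an optimal weighting with a zero entry. So
$\M_{uv}<\max\{p,1-p\}$, which excludes the stated edge colors. Finally,
\eqref{eq:weights} follows from $(\M\x)_u=g$, because every nonzero entry of
$\M$ is at least $p$ when $p\leq1/2$.
\end{proof}

\section{A lower bound from symmetrization}\label{sec:count}

We need a classical bound for graphs without long cycles. For completeness we
include a proof by path rotations in the manner of P\'osa~\cite{Posa}. This
argument is not new; compare, for example,~\cite{AC}.

\begin{thm}[Erd\H{o}s--Gallai~\cite{EG}]\label{thm:EG}
Let $b\geq2$ be an integer. A graph on $n\geq1$ vertices with no cycle longer
than $b$ has at most $b(n-1)/2$ edges.
\end{thm}

\begin{proof}
We use induction on $n$, and may assume there is an edge. Take a longest path
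$v_1\cdots v_\ell$, and let $L$ be the set of its last $\min\{b,\ell\}$
vertices. Consider all paths on the same vertex set that start at $v_1$ and
whose last $|L|$ vertices form the set $L$. Let $R\subseteq L\setminus\{v_1\}$
be the set of their final vertices.

Suppose one of these paths ends at $u$, and let $w$ be a neighbor of $u$. Then
$w$ is on the path by maximality, and $w\in L$ because no cycle is longer than
$b$. Reversing the part of the path after $w$ shows that the successor of $w$
is in $R$. So $u$ has at most $|R|$ neighbors in all, and at most $b-|R|$
neighbors outside $R$. Adding these two counts over all $u\in R$ counts each
edge that meets $R$ twice. Hence at most $b|R|/2$ edges meet $R$. Delete $R$
and apply induction.
\end{proof}

Let $F$ be such a graph, with vertex set $V$, and let $\z$ be a positive
function on $V$. Apply Theorem~\ref{thm:EG} to the subgraph induced by
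$\{v:\z(v)>\tau\}$, and integrate over $0\leq\tau<\max\z$. This gives
\begin{equation}\label{eq:EG}
\sum_{uv\in E(F)}\min\{\z(u),\z(v)\}\leq\frac b2\bigl(\z(V)-\max\z\bigr).
\end{equation}

The next lemma is the main step. Summing gray degrees around a heaviest vertex
is an idea that Martin~\cite{Mar} used for CRGs with no gray $4$-cycle.
Nikiforov~\cite{Nik} used an unweighted count around a vertex, with a bound of
Erd\H{o}s--Gallai type, to estimate the spectral radius of graphs that miss two
consecutive cycle lengths. What we add is a choice of $\z$ for which one
application of~\eqref{eq:EG} bounds the whole weighted sum.

\begin{lem}\label{lem:key}
Let $p\in(0,1/2]$ and let $b\geq2$ be an integer. Let $K$ be a $p$-core with
only black vertices and with no gray cycle of length $b+1$ or $b+2$. Then
$$ g_K(p)\geq\min\left\{\frac{1-p}{b},\ \frac{p(1-p)}{1-p+bp/2}\right\}. $$
\end{lem}

\begin{proof}
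Put $V=V(K)$, $g=g_K(p)$, $k=b/2\geq 1$ and $t=(1-p)/p$. We must show that
$(1-p)/g\leq\max\{2k,k+t\}$.

Let $v_0$ be a heaviest vertex in an optimal weighting $\x$. Rescale to
$\y=\x/\x(v_0)$, so that $0<\y\leq1$ and $\y(v_0)=1$. Put
$$ S=\{v_0\}\cup N(v_0),\qquad \sigma=\y(S),\qquad \omega=\y(V\setminus S). $$
By Lemma~\ref{lem:core}, every edge is white or gray and
$\M_K(p)\y=g(\sigma+\omega)\one$. Divided by $p$, row $u$ of this equation
reads
$$ \sigma+\omega+(t-1)\y(u)-\y(N(u))=g(\sigma+\omega)/p. $$
For $u=v_0$ the left side is $t+\omega$. Therefore
\begin{equation}\label{eq:two}
\frac{1-p}{g}=\frac{t\sigma+\omega t}{t+\omega}
\qquad\text{and}\qquad
\y(N(u))=\sigma-t+(t-1)\y(u)\quad(u\in V).
\end{equation}
The first expression is a weighted average of $\sigma$ and $t$, so we may
assume that $\sigma>k+t$.

Let $F$ be the graph on $V$ formed by the gray edges that meet $S$. We claim
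that $F$ has no cycle longer than $b$. Such a cycle would have at least $b+3$
vertices, so it would contain a path on $b+2$ vertices avoiding $v_0$. Every
edge of this path has an end in $N(v_0)$. Dropping its first or last vertex, we
obtain a path $u_1\cdots u_{b+1}$ with $u_1\in N(v_0)$. One of $u_b$ and
$u_{b+1}$ is also in $N(v_0)$, and so $v_0$ lies on a gray cycle of length
$b+1$ or $b+2$. This contradiction proves the claim.

Define $\z=\y+1$ on $S$ and $\z=\y$ elsewhere, and consider
$\sum_{u\in S}\y(N(u))$. An edge $uv$ of $F$ contributes $\y(u)+\y(v)$ to this
sum if both ends are in $S$, and contributes $\y(v)$ if only $u$ is. Since
$\y\leq1$, the contribution is at most $\min\{\z(u),\z(v)\}$ in both cases. So
\eqref{eq:two} and~\eqref{eq:EG} give
$$ (\sigma-t)|S|+(t-1)\sigma=\sum_{u\in S}\y(N(u))
   \leq k\bigl(\sigma+\omega+|S|-2\bigr). $$
Because $\sigma-t>k$ and $|S|\geq\sigma$, the inequality between the outer
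expressions remains true when $|S|$ is replaced by $\sigma$. It then becomes
$$ (\sigma-1)(\sigma-2k)\leq k\omega. $$
It follows that $t(\sigma-2k)\leq k\omega$: this is trivial if $\sigma\leq2k$,
and otherwise we use $\sigma-1>t$. Substituting into~\eqref{eq:two},
\[ \frac{1-p}{g}\leq\frac{t\cdot 2k+\omega\cdot(k+t)}{t+\omega}
   \leq\max\{2k,k+t\}. \qedhere \]
\end{proof}

\section{$\forb(C_h)$, $h\geq4$}\label{sec:cycles}

Fix $h\geq4$, and let $a,b\geq1$ be as in Theorem~\ref{thm:cycles}. If
$h\geq5$, then
\begin{equation}\label{eq:ab}
2\leq a+1\leq b\leq 2a.
\end{equation}
Indeed, $b\geq2$, so $h\leq2b+2\leq3b$ and $\lceil h/3\rceil\leq b$. Also
$h\leq3a+3\leq4a+2$, so $\lceil h/2\rceil\leq2a+1$.

We use three embeddings of $C_h$, essentially those of~\cite{Mar}.

\begin{prop}\label{prop:embed}
Suppose that $K$ has no black edge and that $C_h\not\mapsto K$.
\begin{enumerate}
\item If two white vertices are joined by a gray edge, then $h$ is odd and they
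have no common gray neighbor.\label{it:ww}
\item If $u$ is white, then $N(u)$ contains at most $a$ black
vertices.\label{it:wb}
\item The black vertices span no gray cycle whose length $\ell$ satisfies
$b+1\leq\ell\leq h$. Here a gray edge counts as a cycle of length
$2$.\label{it:bb}
\end{enumerate}
\end{prop}

\begin{proof}
(\ref{it:ww}) An even cycle is bipartite, so it embeds in the two white
vertices. An odd cycle becomes bipartite when one vertex is removed, and that
vertex could be sent to a common gray neighbor.

(\ref{it:wb}) Since $2(a+1)\leq h\leq3(a+1)$, we can cut $C_h$ into $a+1$ arcs
of two or three vertices. The first vertices of the arcs form an independent
set, which we send to $u$. What remains is $a+1$ cliques with no edges between
them. These could be sent to any $a+1$ black vertices in $N(u)$.

(\ref{it:bb}) Since $\ell\leq h\leq2\ell$, we can cut $C_h$ into $\ell$ arcs of
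one or two vertices. These could be sent, in order, to the vertices of the gray
cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Write $\hh=\forb(C_h)$, and let $\gamma(p)$ be the claimed value. Edgeless and
complete graphs lie in $\hh$, so both $\ed_{\hh}$ and $\gamma$ vanish at $0$
and $1$. Let $p\in(0,1)$.

A clique in $C_h$ has at most two vertices and meets at most three edges. As
$2b<h$, no $b$ cliques cover all the vertices. As $3a<h$, removing $a$ cliques
never leaves an independent set. So $\K(\hh)$ contains $K(0,b)$ and $K(1,a)$,
and it contains $K(2,0)$ if $h$ is odd. Weights proportional to $1/p$ on white
vertices and to $1/(1-p)$ on black vertices show that
$$ g_{K(r,s)}(p)\leq\left(\frac rp+\frac{s}{1-p}\right)^{-1}. $$
Hence $\ed_{\hh}(p)\leq\gamma(p)$ by Theorem~\ref{thm:BM}.

For the lower bound, let $K\in\K(\hh)$ be a $p$-core with vertex set $V$ and
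optimal weighting $\x$. We show that $g=g_K(p)$ is at least $\gamma(p)$.

Suppose first that $p\leq1/2$. Then $K$ has no black edge, so
Proposition~\ref{prop:embed} applies.
\begin{itemize}
\item Suppose a gray edge joins white vertices $u$ and $v$. Then $h$ is odd,
and the sets $V\setminus N(u)$ and $V\setminus N(v)$ cover $V$. By
\eqref{eq:weights}, $1\leq2g/p$, so $g\geq p/2\geq\gamma(p)$.
\item Suppose $u$ is white and all of $N(u)$ is black. Then $|N(u)|\leq a$, and
\eqref{eq:weights} gives $1\leq g/p+ag/(1-p)$. So
$g\geq p(1-p)/(1-p+ap)\geq\gamma(p)$.
\item Otherwise every vertex is black. If $h=4$, there is no gray edge, so
$g\geq p\geq\gamma(p)$. If $h\geq5$, there is no gray cycle of length $b+1$ or
$b+2$. Lemma~\ref{lem:key} then gives $g\geq\gamma(p)$, because $b/2\leq a$.
\end{itemize}
This proves the theorem for $p\leq1/2$.

Next let $p>1/2$ and $h\geq5$. By the case just proved and~\eqref{eq:ab},
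$\ed_{\hh}(1/2)=1/(2b)$. Since $\M_K(p)\geq2(1-p)\M_K(1/2)$ entrywise,
$$ g\geq2(1-p)\,g_K(1/2)\geq\frac{1-p}{b}\geq\gamma(p). $$

Finally let $p>1/2$ and $h=4$. Now $K$ has no white edge. It has at most one
white vertex, since $C_4=K_{2,2}$ would embed in any two. Every edge between
black vertices is black, since $C_4$ can be partitioned into two cliques. If
$\alpha$ is the total weight on white vertices, then
\[ g\geq p\alpha^2+(1-p)(1-\alpha)^2=p(1-p)+(\alpha-1+p)^2\geq\gamma(p).
   \qedhere \]
\end{proof}

\section{Conclusions}\label{sec:conc}

\subsection{Sharpness of the count}

The first term in Lemma~\ref{lem:key} is attained by $K(0,b)$. For even $b$,
the second term cannot be increased either. Replace the white vertex of
$K(1,b/2)$ by $n$ black vertices that are joined to each other by white edges
and to the rest by gray edges. No gray cycle in this CRG is longer than $b$.
Spreading the weight of the old vertex evenly over the new ones gives
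$g\leq p(1-p)/(1-p+bp/2)+1/n$, and we may then pass to a $p$-core sub-CRG.

\subsection{Other forbidden graphs}

Lemma~\ref{lem:key} does not mention $C_h$, and it uses only two of the cycle
lengths excluded by Proposition~\ref{prop:embed}. Intervals of excluded gray
cycle lengths also arise for powers of cycles~\cite{BMP,KM}, where the same gap
at small $p$ occurs. We expect the lemma to be useful there, but do not pursue
this here.

\end{document}
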